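\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\R{\mathbb{R}}
\def\S{\mathcal{S}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}

\title{Depth and deformation stability of scattering transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the depth of a scattering transform limits its stability to deformations, with no assumption on the shape of the filters. Suppose that $K$ layers built on a Parseval filter bank retain a fixed fraction of the energy of every signal of bandwidth $R$. We prove that the Lipschitz constant for $C^1$ deformations is then at least of order $R^{1/K}$, and that suitable wavelets attain this order. We also prove that a bank with a stable first layer needs depth at least of order $\log R$. Thus no filter bank has both the uniform energy decay of Fourier scattering and the stability of wavelet scattering. At infinite depth, we show that no bank of integrable filters is Lipschitz stable to $C^1$ deformations on all of $L^2(\R^d)$, and we construct an energy preserving bank, containing a point mass, which is. The lower bounds come from a rigidity property: stability forces each filter to act as a translation on narrow frequency bands.
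\end{abstract}

\maketitle

\section{Introduction}

A \emph{convolutional neural network} \cite{lecun} alternates between filtering, a pointwise non-linearity, and averaging. Experience says that such a network should be deep. Mallat's \emph{scattering transform} \cite{mallat} is a model in which one can ask why. It iterates a fixed filter bank and the complex modulus, and it outputs a local average of every function that it computes. It is meant to keep the energy of a signal $f$ while changing little when $f$ is replaced by a deformation $T_\tau f(x)=f(x-\tau(x))$.

Mallat used wavelets as filters. Czaja and Li \cite{czajali} used uniform covering frames, which include Gabor systems, and obtained the \emph{Fourier scattering transform}. There are three reasons to study all filter banks at once.

\begin{enumerate}[(a)]\itemsep+.5em
\item
The two constructions have complementary strengths. For uniform covering frames, the energy left after $K$ layers decays exponentially in $K$, uniformly over $L^2(\R^d)$. However, the deformation estimate in \cite{czajali} grows linearly with the bandwidth of $f$. For wavelets, any fixed number of layers is stable on all of $L^2(\R^d)$, but the energy can decay arbitrarily slowly \cite{fuhrgetter}. One would like a bank with both strengths.

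\item
It is often argued that stability forces a multiscale, and therefore deep, architecture \cite{mallat,nicola,gettertrapasso}. We know of no lower bound on the depth that turns this argument into a theorem for arbitrary filters.

\item
The published deformation estimates at infinite depth require some regularity of $f$. The natural goal, discussed in \cite{czajali} and singled out by Nicola and Trapasso \cite{nicola}, is
\begin{equation}\label{eq goal}
\|\S(T_\tau f)-\S f\|\leq C\big(\|\tau\|_{L^\infty}+\|\nabla\tau\|_{L^\infty}\big)\|f\|_{L^2}
\quad\text{for all } f\in L^2(\R^d).
\end{equation}
As far as we know, it has not been proved for any energy preserving scattering transform.
\end{enumerate}

We address all three points. Section \ref{section definitions} introduces the filter banks and the two quantities that we compare. In Section \ref{section structure}, we show that a bank with stable first-order coefficients acts on each narrow frequency band by translations, Proposition \ref{prop rigid}.

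In Section \ref{section finite}, we treat networks of depth $K$ that retain a fixed fraction of the energy at bandwidth $R$. Theorems \ref{thm lower} and \ref{thm upper} show that the best deformation constant among all such networks is of order $R^{1/K}$, up to factors depending on $K$. They also show that a first layer with constant $L$ requires depth of order $\log R/\log L$, and that this depth suffices. Fourier scattering and wavelet scattering lie at the two ends of this trade-off, and the bank asked for in (a) does not exist.

In Section \ref{section infinite}, we prove that \eqref{eq goal} fails for every bank of integrable filters, Theorem \ref{thm never}. In Section \ref{section stable}, we show that integrability cannot be dropped from this statement. Theorem \ref{thm stable} gives an explicit bank of two filters, in every dimension, whose scattering transform preserves energy and satisfies \eqref{eq goal}. Section \ref{section discussion} compares these results with earlier work and states what remains open.

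\section{Definitions}
\label{section definitions}

We write $e(t)=e^{2\pi it}$, $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, and $\T=\R/\Z$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function, the $\ell^2$ norm of a sequence, or the $\ell^2L^2$ norm of a family of functions. Operations on sequences and families are performed term by term. Let $PW_R$ be the space of complex $f\in L^2(\R^d)$ with $\hat f$ supported in $\{|\xi|\leq R\}$, and let $PW_\infty=L^2(\R^d)$.

A \emph{deformation} is a bounded $\tau\in C^1(\R^d;\R^d)$ with $\|\nabla\tau\|_\infty\leq 1/2$. For integers $s\geq1$, we put $\|\tau\|_{C^s}=\sum_{k=0}^s\|\nabla^k\tau\|_\infty$. A constant $\tau=y$ gives the translation $T_y$. The fundamental theorem of calculus and a change of variables give
\begin{equation}\label{eq trivial}
\|T_\tau f-f\|\leq C_d\|\tau\|_\infty\|\nabla f\|.
\end{equation}

\begin{definition}
A \emph{filter bank} is a countable family $\F=\{\varphi\}\cup\{\psi_\lambda\colon\lambda\in\Lambda\}$ of finite complex measures on $\R^d$ with the following properties.
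\begin{enumerate}[(a)]\itemsep+.5em
\item
\emph{Frame condition}. $|\hat\varphi(\xi)|^2+\sum_{\lambda}|\hat\psi_\lambda(\xi)|^2=1$ for all $\xi\in\R^d$.
\item
\emph{Averaging condition}. $|\hat\varphi(0)|\geq1/2$, and $|\xi||\hat\varphi(\xi)|\leq1$ for all $\xi\in\R^d$.
\end{enumerate}
\end{definition}

\begin{remark}
The value $1/2$ only affects our constants. The second inequality in (b) fixes the unit of length, and it holds after a dilation whenever $\nabla\varphi\in L^1$. So, up to dilation, the definition covers uniform covering frames and the Parseval versions of wavelets, curvelets and shearlets.
\end{remark}

Let $U[\emptyset]f=f$, and let $U[(p,\lambda)]f=|U[p]f*\psi_\lambda|$ for a path $p\in\Lambda^k$ and $\lambda\in\Lambda$. We write $U_kf=\{U[p]f\colon p\in\Lambda^k\}$.

\begin{definition}
The \emph{scattering transform of depth} $K$ is $\S_Kf=\{U_kf*\varphi\colon 0\leq k\leq K\}$, and $\S=\S_\infty$. For $\gamma\in(0,1)$, the bank $\F$ is $(K,R,\gamma)$\emph{-retaining} if
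\[
\|\S_Kf\|\geq\gamma\|f\|\quad\text{for all } f\in PW_R.
\]
The \emph{deformation constant} $L^s_K(R)$ is the least $L\in[0,\infty]$ such that
\[
\|\S_K(T_\tau f)-\S_Kf\|\leq L\|\tau\|_{C^s}\|f\|
\]
for all $f\in PW_R$ and all deformations $\tau$ with $\|\tau\|_{C^s}<\infty$. We omit $s$ when $s=1$.
\end{definition}

Note that $L_K^s(R)$ increases with $K$, and that \eqref{eq goal} says $L_\infty(\infty)<\infty$. The frame condition and the inequality $||a|-|b||\leq|a-b|$ give the standard facts \cite{mallat,czajali}
\begin{align}
\|\S_Kf\|^2+\|U_{K+1}f\|^2&=\|f\|^2,\label{eq energy}\\
\|\S_Kf-\S_Kg\|^2+\|U_{K+1}f-U_{K+1}g\|^2&\leq\|f-g\|^2.\label{eq nonexp}
\end{align}
By \eqref{eq trivial} and \eqref{eq nonexp}, every bank has $L_K^s(R)\leq C_dR$. Taking $g=T_yf$ in \eqref{eq nonexp}, we also obtain
\begin{equation}\label{eq smooth}
\|U_kf-T_yU_kf\|\leq\|f-T_yf\|,\qquad\|\partial_jU_kf\|\leq\|\partial_jf\|.
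\end{equation}

\section{The structure of stable filter banks}
\label{section structure}

Our test signals are uniformly almost periodic functions of the first coordinate. For such a function $g$, let $\M g$ be its mean value and let $\|g\|=(\M|g|^2)^{1/2}$. This class is closed under the modulus and under convolution with a finite measure. Convolution with $\psi_\lambda$ multiplies the frequency $\omega\in\R$ by
\[
m_\lambda(\omega)=\hat\psi_\lambda(\omega,0,\dots,0),
\]
and we write $m(\omega)=\{m_\lambda(\omega)\}\in\ell^2(\Lambda)$. Formulas \eqref{eq energy}--\eqref{eq smooth} remain valid for these functions and on tori. We call a deformation \emph{periodic} if it is a periodic function of $x_1$ that points in the first coordinate direction. The first proposition is a transference argument in the manner of de Leeuw \cite{deleeuw}.

\begin{proposition}\label{prop transfer}
Let $g$ be a trigonometric polynomial with frequencies in $(-R,R)$, or any almost periodic function if $R=\infty$.
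\begin{enumerate}[(a)]
\item If $K<\infty$ and $\F$ is $(K,R,\gamma)$-retaining, then $\|\S_Kg\|\geq\gamma\|g\|$.
\item If $K\leq\infty$ and $\tau$ is periodic, then $\|\S_K(T_\tau g)-\S_Kg\|\leq L^s_K(R)\|\tau\|_{C^s}\|g\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a Schwartz function $\chi\geq0$ with $\|\chi\|=1$ and $\hat\chi$ compactly supported. Let $\chi_N=N^{-d/2}\chi(\cdot/N)$, so that $\chi_Ng\in PW_R$ for large $N$. For any almost periodic $h$ and finite measure $\mu$, we have $\|\chi_Nh\|\to\|h\|$ and
\[
\|(\chi_Nh)*\mu-\chi_N(h*\mu)\|\leq\|h\|_\infty\int\|T_y\chi_N-\chi_N\|\,d|\mu|(y)\to0.
\]
By induction, $U[p](\chi_Nh)-\chi_NU[p]h\to0$ in $L^2(\R^d)$ for each path $p$, and the same holds after convolution with $\varphi$. By \eqref{eq trivial}, also $T_\tau(\chi_Ng)-\chi_NT_\tau g\to0$. Fatou's lemma for the sum over paths now gives (b). In case (a), it gives $\|U_{K+1}g\|^2\leq(1-\gamma^2)\|g\|^2$, and we apply \eqref{eq energy}.
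\end{proof}

Since $|\M h|\leq2\|h*\varphi\|$, part (b) implies that
\begin{equation}\label{eq means}
\Big(\sum_\lambda\big|\,\M|T_\tau g*\psi_\lambda|-\M|g*\psi_\lambda|\,\big|^2\Big)^{1/2}\leq2L_1^s(R)\|\tau\|_{C^s}\|g\|.
\end{equation}

The next proposition says that approximate characters are close to characters. Its proof adapts the linearity test of Blum, Luby and Rubinfeld \cite{blr} and the Fourier analysis of that test in \cite{bchks}.

\begin{proposition}\label{prop character}
Let $a\in\ell^2(\Lambda)$, and let $\rho_\lambda$ be measurable unimodular functions on $[-2B,2B]$ with $\rho_\lambda(0)=1$. Suppose that
\[
\|a\,(\rho(\xi)\rho(\zeta)-\rho(\xi+\zeta))\|\leq\eta\quad\text{for } |\xi|,|\zeta|\leq B.
\]
Then there is a real sequence $y=\{y_\lambda\}$ such that $\|a\,(\rho(\xi)-e(y\xi))\|\leq7\eta$ for $|\xi|\leq B$.
\end{proposition}

\begin{proof}
We may rescale to $B=1$ and multiply each $\rho_\lambda$ by a character so that $\rho_\lambda(1)=1$. Let $\tilde\rho_\lambda$ be the periodic extension of its restriction to $[0,1)$. Then $\tilde\rho$ satisfies the hypothesis on $\T$ with $2\eta$ in place of $\eta$. If $c_n$ are the Fourier coefficients of $\tilde\rho_\lambda$, then $\sum|c_n|^2=1$ and
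\[
\iint|\tilde\rho_\lambda(\xi)\tilde\rho_\lambda(\zeta)-\tilde\rho_\lambda(\xi+\zeta)|^2\,d\xi\, d\zeta
=2-2\operatorname{Re}\sum_n|c_n|^2c_n
=\sum_n|c_n|^2\,\|\tilde\rho_\lambda-e(n\,\cdot)\|^2.
\]
Choose $n=y_\lambda$ for which the last squared norm is at most this average. Then $u(\xi)=\tilde\rho(\xi)e(-y\xi)$ satisfies $\int\|a(u(\zeta)-1)\|^2d\zeta\leq4\eta^2$. For any $\xi$, we average the inequality
\[
|u(\xi)-1|\leq|u(\xi)u(\zeta)-u(\xi+\zeta)|+|u(\xi+\zeta)-1|+|u(\zeta)-1|
\]
over $\zeta$, and obtain $\|a(u(\xi)-1)\|\leq6\eta$. This proves the claim on $[0,1]$. The hypothesis with $\zeta=-\xi$ extends it to $[-1,0]$.
\end{proof}

We now prove the rigidity estimate on which all of our lower bounds depend. The idea is that a small deformation turns a pure tone into a frequency modulated tone, and a stable bank must send the latter to functions of almost constant modulus.

\begin{proposition}\label{prop rigid}
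Let $L=1+L_1^s(R)$, $0<|\omega|\leq R/2$ and $B\geq1$. There is a real sequence $y=\{y_\lambda\}$ such that
\[
\|m(\omega+\xi)-m(\omega)e(y\xi)\|\leq C_s\Big(\frac{LB^s}{|\omega|}\Big)^{1/3}\quad\text{for } |\xi|\leq B.
\]
\end{proposition}

\begin{proof}
Put $t=(LB^s/|\omega|)^{1/3}$. The left side is at most $2$, so we may assume that $t\leq1/2$. Then $B\leq|\omega|/8$. Let $\sigma_\lambda=m_\lambda/|m_\lambda|$, with $\sigma_\lambda=1$ where $m_\lambda=0$.

Fix $\alpha$ and $\xi$ with $|\alpha-\omega|\leq2B$ and $0<|\xi|\leq2B$. The periodic deformation $\tau(x)=-t\cos(2\pi\xi x)/(2\pi\alpha)$ satisfies $L\|\tau\|_{C^s}\leq Ct^4$. It sends $e(\alpha x)$ to
\[
g(x)=e(\alpha x)e^{it\cos2\pi\xi x}=e(\alpha x)(1+it\cos2\pi\xi x)+r(x),\qquad|r|\leq t^2/2.
\]
Let $h_\lambda=g*\psi_\lambda$ and $a_\lambda=|m_\lambda(\alpha)|$. By \eqref{eq means}, $\|\{\M|h_\lambda|-a_\lambda\}\|\leq Ct^4$. We also have $\sum\|h_\lambda\|^2\leq1$ and $1-\sum a_\lambda^2\leq\alpha^{-2}\leq Ct^6$. Therefore,
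\begin{equation}\label{eq flat}
\sum_\lambda\big\||h_\lambda|-a_\lambda\big\|^2\leq1-\sum_\lambda a_\lambda^2-2\sum_\lambda a_\lambda(\M|h_\lambda|-a_\lambda)\leq Ct^4.
\end{equation}
Let $b=\overline{\sigma(\alpha)}\,m(\alpha+\xi)-\sigma(\alpha)\,\overline{m(\alpha-\xi)}$. The expansion of $g$ shows that
\[
|h_\lambda(x)|\geq\operatorname{Re}\big(\overline{\sigma_\lambda(\alpha)}e(-\alpha x)h_\lambda(x)\big)
\geq a_\lambda+\frac t2\operatorname{Re}\big(ib_\lambda e(\xi x)\big)-|r*\psi_\lambda(x)|.
\]
The positive part of the middle term has norm $t|b_\lambda|/4$. Since $\sum\|r*\psi_\lambda\|^2\leq t^4/4$, it follows from \eqref{eq flat} that $\|b\|\leq Ct$. This is also true for $\xi=0$, when $b=0$.

Now let $\beta,\beta'\in[\omega-2B,\omega+2B]$, and apply this bound with $\alpha\pm\xi=\beta,\beta'$. It gives $\||m(\beta)|-|m(\beta')|\|\leq Ct$. Hence
\begin{equation}\label{eq modulus}
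\big\|m(\beta)-|m(\omega)|\sigma(\beta)\big\|\leq Ct,
\end{equation}
and the bound on $b$ becomes
\[
\big\|\,|m(\omega)|\,\big(\sigma(\beta)\sigma(\beta')-\sigma(\tfrac{\beta+\beta'}2)^2\big)\big\|\leq Ct.
\]
The pairs $(\omega+\xi,\omega+\zeta)$ and $(\omega+\xi+\zeta,\omega)$ have the same midpoint. So $\rho(\xi)=\sigma(\omega+\xi)\overline{\sigma(\omega)}$ satisfies the hypothesis of Proposition \ref{prop character} with $a=|m(\omega)|$ and $\eta=Ct$. That proposition and \eqref{eq modulus} finish the proof.
\end{proof}

\section{Scattering transforms of finite depth}
\label{section finite}

A translation does not make a sparse signal less sparse, and the local average of a sparse signal carries little energy. We use this observation in two ways. First, we build a signal that is sparse at $K+1$ separate scales, and show that each layer removes the sparsity of only one of them. Viewing well separated frequencies as independent variables is a device of Bourgain \cite{bourgain}.

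\begin{proposition}\label{prop scales}
For $K\geq1$ and $\gamma\in(0,1)$, there exist $\epsilon\in(0,1)$ and $D\geq1$, depending only on $K$ and $\gamma$, with the following property. Let $\omega_1,\dots,\omega_{K+1}$ be rationally independent, with $\omega_{K+1}\geq2/\epsilon$ and $\omega_j\geq4D\omega_{j+1}$. Suppose that for each $j\leq K$ and each $\omega$ with $\omega_j/2\leq|\omega|\leq2D\omega_1$, there is a real sequence $y$ such that
\begin{equation}\label{eq local}
\|m(\omega+\xi)-m(\omega)e(y\xi)\|\leq\epsilon\quad\text{for } |\xi|\leq2D\omega_{j+1}.
\end{equation}
Then $\F$ is not $(K,R,\gamma)$-retaining for any $R>2D\omega_1$.
\end{proposition}

\begin{proof}
Let $n=K+1$, and let $\epsilon$ be small. For $j=1,\dots,n$, we successively choose
\begin{itemize}
\item a smooth $F_j$ on $\T$ with $\|F_j\|=1$, supported in an arc of length $\epsilon^2/(N_1\cdots N_{j-1})$,
\item an integer $D_j\geq\|F_j'\|/\epsilon$, and $N_j=\prod_{i\leq j}(2D_i+1)$.
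\end{itemize}
Let $D=\max D_j$ and $G(\theta)=\prod_jF_j(\theta_j)$. Let $\Pi$ be the projection of $L^2(\T^n)$ onto the frequencies in the box $\{\nu\in\Z^n\colon|\nu_j|\leq D_j\}$. For $\nu$ in the box, put $\langle\nu\rangle=\sum\nu_j\omega_j$. If $\nu_i$ is the first non-zero coordinate of $\nu$, then
\begin{equation}\label{eq lacunary}
\omega_i/2\leq|\langle\nu\rangle|\leq2D\omega_i.
\end{equation}
By Weyl's theorem, the substitution $\theta_j=\omega_jx$ preserves mean-square norms. It commutes with the modulus, and it identifies $\psi_\lambda$ with the multiplier $m_\lambda(\sum\nu_j\omega_j)$. We may therefore run the network on $\T^n$. Let $u_p=U[p]G$. By \eqref{eq smooth},
\begin{equation}\label{eq box}
\|(1-\Pi)U_kG\|\leq\sqrt n\,\epsilon\quad\text{for all } k.
\end{equation}

We claim that for $0\leq k<j\leq n$, there are sets $E_{p,j}\subseteq\T$, $p\in\Lambda^k$, such that
\[
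|E_{p,j}|\leq\frac{\epsilon^2}{N_{k+1}\cdots N_{j-1}},\qquad
\sum_{p\in\Lambda^k}\|u_p\mathbf 1_{\theta_j\notin E_{p,j}}\|^2\leq\delta_k^2,
\]
where $\delta_0=0$ and $\delta_{k+1}=3\delta_k+(3+2\sqrt n)\epsilon$. The case $k=0$ is clear. Assume the claim for $k$. Since $|E_{p,k+1}|\leq\epsilon^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq average}
\Big\|\int_\T U_kG\,d\theta_{k+1}\Big\|\leq\epsilon+\delta_k.
\end{equation}
Suppose that $k<K$, and write $\nu=\nu'+\nu''$, where $\nu'$ consists of the first $k+1$ coordinates. For each non-zero $\nu'$ in the box, let $y(\nu')$ be given by \eqref{eq local} with $j=k+1$ and $\omega=\langle\nu'\rangle$. Let $Y_\lambda$ be the operator with multiplier
\[
m_\lambda(\langle\nu'\rangle)\,e\Big(y_\lambda(\nu')\sum_{i>k+1}\nu_i\omega_i\Big)
\]
for these $\nu'$, and with multiplier zero for all other $\nu'$. By \eqref{eq local} and \eqref{eq lacunary}, the multipliers of $\{Y_\lambda\}$ and $\{\psi_\lambda\}$ differ by at most $\epsilon$ when $\nu$ is in the box and $\nu'\neq0$. They differ by at most $2$ elsewhere. So \eqref{eq box} and \eqref{eq average} give
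\[
\|\{u_p*\psi_\lambda-Y_\lambda u_p\}_{p,\lambda}\|\leq\epsilon+2\sqrt n\,\epsilon+2(\epsilon+\delta_k).
\]
Each $Y_\lambda$ is a sum of at most $N_{k+1}$ operators, one for each $\nu'$, which act on the variables $\theta_j$, $j>k+1$, by translation. Hence $Y_\lambda(u_p\mathbf 1_{\theta_j\in E_{p,j}})$ vanishes unless $\theta_j$ lies in a union of $N_{k+1}$ translates of $E_{p,j}$. We take this union as $E_{(p,\lambda),j}$. Since $\sum\|Y_\lambda u\|^2\leq\|u\|^2$, the rest of $u_p$ contributes at most $\delta_k$. This proves the claim.

By \eqref{eq lacunary}, $|\hat\varphi|\leq2/\omega_n\leq\epsilon$ at the non-zero frequencies in the box. Together with \eqref{eq box} and \eqref{eq average}, this shows that $\|\S_KG\|\leq C_K\epsilon$. The trigonometric polynomial $g=\Pi G$ is within $\sqrt n\,\epsilon$ of $G$, and its frequencies are at most $2D\omega_1$. For small $\epsilon$, we have $\|\S_Kg\|<\gamma\|g\|$, and Proposition \ref{prop transfer}(a) applies.
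\end{proof}

The constants in this argument grow quickly with $K$. To obtain a bound that is uniform in $K$, we use a single spike and measure its sparsity by a Besov norm.

\begin{proposition}\label{prop spike}
Let $R\geq8$, $L=1+L_1(R)$, and $g(x)=(2M+1)^{-1/2}\sum_{|n|\leq M}e(nx)$ with $M\geq1$. There is an absolute constant $C$ such that for all $K\geq1$,
\[
\|\S_Kg\|\leq(CL^{1/5})^KM^{-2/25}+8K^2M/R.
\]
\end{proposition}

\begin{proof}
We work on $\T$. Let $V_j$ be the multiplier $v(2^{-j}n)$, where $v$ is smooth, $0\leq v\leq1$, $v=1$ on $[-1,1]$, and $v=0$ outside $[-2,2]$. Let $P_0=V_0$ and $P_j=V_j-V_{j-1}$. With $q=5/3$ and $\beta=1/50$, define
\[
\|u\|_*^2=\sum_{j\geq0}2^{2\beta j}\|P_ju\|_{L^q}^2.
\]
This is the norm of $B^\beta_{q,2}(\T)$, and it is equivalent to the square root of $\|u\|_{L^q}^2+\int_0^1\|u-T_yu\|_{L^q}^2\,y^{-1-2\beta}dy$, see \cite[Chapter 3]{st}. Hence $\||u|\|_*\leq C\|u\|_*$. The averaging condition gives $\|u*\varphi\|\leq3\|u\|_{L^1}\leq C\|u\|_*$. Since $\|g\|_{L^q}\leq CM^{-1/10}$, we have $\|g\|_*\leq CM^{-2/25}$.

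Let $J$ be the largest integer with $2^{J+2}\leq R$. We claim that for $j\leq J$,
\begin{equation}\label{eq octave}
\Big(\sum_\lambda\|P_ju*\psi_\lambda\|_{L^q}^2\Big)^{1/2}\leq CL^{1/5}\|u\|_{L^q}.
\end{equation}
This is clear for $j=0$. For $1\leq r\leq j$, put $B=2^{j-r}$ and
\[
m^r(k)=\sum_{n\in B\Z,\ 2^{j-1}\leq|n|\leq2^{j+1}}\Big(1-\frac{|k-n|}B\Big)_+m(n)\,e\big(y(n)(k-n)\big),
\]
where $y(n)$ is given by Proposition \ref{prop rigid} at $\omega=n$. On the support of $P_j$, the triangular weights sum to $1$. There we have $m^j=m$ and $\|m^r(k)-m(k)\|\leq C\min(1,L2^{-r})^{1/3}$. Let $A_r$ be $P_j$ followed by the multiplier $m^r$, and let $A_0=0$. Then
\[
\|A_r-A_{r-1}\|_{L^2\to\ell^2L^2}\leq C\min(1,L2^{-r})^{1/3},\qquad\|A_r-A_{r-1}\|_{L^1\to\ell^2L^1}\leq C2^r.
\]
The second bound holds because $m^r$ has $O(2^r)$ terms, each of which corresponds to $m(n)$ times translated and modulated Fej\'er kernels. By the Riesz--Thorin theorem for mixed norms \cite{bp}, the norm of $A_r-A_{r-1}$ from $L^q$ to $\ell^2L^q$ is at most $C2^{r/5}\min(1,L2^{-r})^{4/15}$. Summing over $r$ proves \eqref{eq octave}.

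Let $\tilde U_k$ be the layers of the network with propagators $u\mapsto|V_Ju*\psi_\lambda|$. We apply \eqref{eq octave} to each $P_iu$ and use that $P_iP_j=0$ for $|i-j|>1$. This gives $\sum_\lambda\|V_Ju*\psi_\lambda\|_*^2\leq CL^{2/5}\|u\|_*^2$. By iteration,
\[
\|\tilde U_kg*\varphi\|\leq C(CL^{1/5})^kM^{-2/25}.
\]
By \eqref{eq smooth}, $\|(1-V_J)U_kg\|\leq2^{-J}M\leq8M/R$. Hence $\|U_kg-\tilde U_kg\|\leq8kM/R$ by induction. It remains to sum over $k\leq K$.
\end{proof}

These two propositions yield our first main theorem. It involves only the stability of the coefficients of order at most one, and its constants do not depend on the filters or the dimension.

\begin{theorem}\label{thm lower}
Let $K\geq1$, $\gamma\in(0,1)$, and let $\F$ be any $(K,R,\gamma)$-retaining filter bank.
\begin{enumerate}[(a)]\itemsep+.5em
\item
\underline{Fixed depth}: If $1\leq R<\infty$, then $1+L_1(R)\geq c(K,\gamma)R^{1/K}$.
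\item
\underline{Arbitrary depth}: If $1\leq R<\infty$, then $1+L_1(R)\geq c(\gamma)R^{1/(3K)}$.
\item
\underline{Uniform decay excludes stability}: If $R=\infty$, then $\limsup_{r\to\infty}L_1^s(r)/r>0$ for every $s\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\epsilon$ and $D$ be as in Proposition \ref{prop scales}. In (a) and (b), let $L=1+L_1(R)$.
\begin{enumerate}[(a)]\itemsep+.5em
\item
Choose $A\geq4D$ so that $C_1(4D/A)^{1/3}\leq\epsilon$, where $C_1$ is the constant in Proposition \ref{prop rigid}. Choose rationally independent $\omega_{K+1}\in[2/\epsilon,4/\epsilon]$ and $\omega_j\in[AL\omega_{j+1},2AL\omega_{j+1}]$. If $R\geq4D\omega_1$, then Proposition \ref{prop rigid} gives \eqref{eq local}, which contradicts Proposition \ref{prop scales}. Hence $R<4D\omega_1\leq(16D/\epsilon)(2AL)^K$.

\item
The claim is trivial if $K>\log R$ or if $R$ is bounded in terms of $\gamma$. Otherwise, take $M=\lfloor R^{5/6}\rfloor$ in Proposition \ref{prop spike}. The last term there is at most $\gamma/2$. So Proposition \ref{prop transfer}(a) gives $(CL^{1/5})^K\geq c\gamma R^{1/15}$.

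\item
Suppose that $L_1^s(r)=o(r)$. We apply Proposition \ref{prop rigid} with bandwidth $2|\omega|$. For each fixed $B$, its right side tends to zero as $|\omega|\to\infty$. So we can choose $\omega_{K+1},\omega_K,\dots,\omega_1$ in turn so that \eqref{eq local} holds. This contradicts Proposition \ref{prop scales}.\qedhere
\end{enumerate}
\end{proof}

We now show that wavelets attain these bounds. Let $\vartheta_j(\xi)=\vartheta(2^{-j}\xi)$, $j\geq1$, and $\vartheta_0$ be smooth real functions with $\sum_{j\geq0}\vartheta_j^2=1$. We require that $\vartheta_0$ is supported in $\{|\xi|\leq1\}$ and $\vartheta$ in $\{1/4\leq|\xi|\leq1\}$. Let $w$ be smooth, real, and supported in $[-1,1]^d$, with $\sum_{n\in\Z^d}w(\xi-n)^2=1$. For $Q\geq1$, define the bank $\F_Q$ by
\[
\hat\varphi=\vartheta_0,\qquad\hat\psi_{j,n}(\xi)=\vartheta_j(\xi)\,w(Q2^{-j}\xi-n),\qquad j\geq1,\ n\in\Z^d.
\]
This is a wavelet frame with $O(Q^d)$ non-zero generators. Let $Wu=\{u*\varphi\}\cup\{u*\psi_{j,n}\}$.

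\begin{proposition}\label{prop commutator}
For every deformation $\tau$, we have $\|WT_\tau u-T_\tau Wu\|\leq C_dQ\|\nabla\tau\|_\infty\|u\|$.
\end{proposition}

\begin{proof}
We first show that $X=V\cdot\nabla$, for a bounded Lipschitz vector field $V$, satisfies
\begin{equation}\label{eq field}
\|[W,X]u\|\leq CQ\|\nabla V\|_\infty\|u\|.
\end{equation}
We use the commutator theorem of Calder\'on, Coifman and Meyer \cite{cm}. It states that if $|\partial^\alpha a(\xi)|\leq C_\alpha(1+|\xi|)^{1-|\alpha|}$ for all $\alpha$, then $\|[a(D),b]u\|\leq C\|\nabla b\|_\infty\|u\|$, where $C$ depends only on $d$ and the $C_\alpha$. Let $\Theta_j=\vartheta_j(D)$, and let $\Theta=\sum\pm\Theta_j$ be a finite sum. Since $[\Theta,b\partial_i]u=[\Theta\partial_i,b]u-\Theta(u\,\partial_ib)$, the theorem bounds $[\Theta,X]$. Averaging over the signs gives $\sum_j\|[\Theta_j,X]u\|^2\leq C\|\nabla V\|_\infty^2\|u\|^2$.

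Fix $j\geq1$, and let $\ell=Q2^{-j}$ and $G_n=w(\ell D-n)$. Then
\[
[G_n\Theta_j,X]=G_n[\Theta_j,X]+[G_n,X]\Theta_j.
\]
The first term has just been handled, because $\sum_n\|G_nh\|^2=\|h\|^2$. For the second, let $k(y)=\ell^{-d}\check w(y/\ell)$. Then
\[
[G_n,b]h(x)=\int e(n\cdot y/\ell)\,k(y)\,(b(x-y)-b(x))\,h(x-y)\,dy.
\]
Split the integral into cubes $I$ of side $\ell$. Parseval's identity in $n$ on each cube, followed by the triangle inequality, gives
\[
\|\{[G_n,b]h\}_n\|\leq\|\nabla b\|_\infty\|h\|\sum_I\ell^d\sup_{y\in I}|y||k(y)|\leq C\ell\|\nabla b\|_\infty\|h\|.
\]
We take $b=V_i$ and $h=\partial_i\Theta_ju$, and use $\|\nabla\Theta_ju\|\leq C2^j\|\Theta_ju\|$. Summing over $j$ proves \eqref{eq field}.

Now let $u\in C_c^\infty$, $\Phi_t(x)=x-t\tau(x)$, and $h_t=(T_\tau u)\circ\Phi_t^{-1}$. Then $\partial_th_t=-X_th_t$, where $X_t=V_t\cdot\nabla$ and $V_t=-\tau\circ\Phi_t^{-1}$. Thus
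\[
\partial_t\big((Wh_t)\circ\Phi_t\big)=([X_t,W]h_t)\circ\Phi_t.
\]
The function being differentiated equals $WT_\tau u$ at $t=0$ and $T_\tau Wu$ at $t=1$. Since $\|\nabla V_t\|_\infty\leq2\|\nabla\tau\|_\infty$, integrating \eqref{eq field} over $t$ completes the proof.
\end{proof}

\begin{theorem}\label{thm upper}
Let $K\geq1$, $R\geq1$, $\gamma\in(0,1)$, and $Q=4\sqrt d\,(2R/\sqrt{1-\gamma^2})^{1/K}$.
\begin{enumerate}[(a)]\itemsep+.5em
\item
\underline{Retained energy}: The bank $\F_Q$ is $(K,R,\gamma)$-retaining.
\item
\underline{Deformation stability}: For all $k\geq1$, it satisfies $L_k(\infty)\leq C(d,\gamma)\,k\,R^{1/K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\indent
\begin{enumerate}[(a)]\itemsep+.5em
\item
On the support of $\hat\psi_{j,n}$, we have $|\xi-2^jn/Q|\leq4\sqrt d\,|\xi|/Q$. The modulus is unchanged by modulation and does not increase gradients. Hence $\|\nabla U_{k+1}f\|\leq(4\sqrt d/Q)\|\nabla U_kf\|$. All of the $\hat\psi_{j,n}$ vanish for $|\xi|<1/2$. So for $f\in PW_R$,
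\[
\|U_{K+1}f\|\leq\pi^{-1}\|\nabla U_Kf\|\leq2R(4\sqrt d/Q)^K\|f\|=\sqrt{1-\gamma^2}\,\|f\|.
\]

\item
The operator $T_\tau$ commutes with the modulus. Applying Proposition \ref{prop commutator} at each layer, we obtain by induction
\[
\big(\|\S_kT_\tau f-T_\tau\S_kf\|^2+\|U_{k+1}T_\tau f-T_\tau U_{k+1}f\|^2\big)^{1/2}\leq C(k+1)Q\|\nabla\tau\|_\infty\|f\|.
\]
The components of $\S_kf$ belong to $PW_1$, so \eqref{eq trivial} gives $\|T_\tau\S_kf-\S_kf\|\leq C\|\tau\|_\infty\|f\|$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
We record what the two theorems say together.
\begin{enumerate}[(a)]\itemsep+.5em
\item
The infimum of $1+L_K(R)$ over all $(K,R,\gamma)$-retaining banks lies between $c(K,\gamma)R^{1/K}$ and $C(d,\gamma)KR^{1/K}$.
\item
Let $C(d,\gamma)\leq L\leq R$, with the constant sufficiently large. The least $K$ for which some $(K,R,\gamma)$-retaining bank has $L_1(R)\leq L$ is comparable to $\log R/\log L$, with constants depending only on $\gamma$. The lower bound is Theorem \ref{thm lower}(b), and the upper bound is Theorem \ref{thm upper} with $K=\lceil2\log R/\log L\rceil$.
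\end{enumerate}
\end{remark}

\section{Scattering transforms of infinite depth}
\label{section infinite}

We now show that integrable filters never satisfy \eqref{eq goal}. The reason is that such filters record, in the labels of a path, a separate observation of each scale of the signal, while one small deformation can alter every scale. We first need to know that the translations in Proposition \ref{prop rigid} agree at the different harmonics of a high frequency.

\begin{proposition}\label{prop common}
Suppose that $L_1(\infty)<\infty$. There are real sequences $y=y(\omega)$ such that for all fixed integers $l\neq0$ and $k$,
\[
\|m(l\omega+k)-m(l\omega)e(yk)\|\to0\quad\text{as } \omega\to\infty.
\]
\end{proposition}

\begin{proof}
Let $y^l$ be given by Proposition \ref{prop rigid} at the frequency $l\omega$, with $B=\omega^{3/4}$. The error there is $o(1)$. Fix distinct non-zero $l,l'$ and $0<\eta\leq1/2$. Put $a=|m(l\omega)|$, $a'=|m(l'\omega)|$ and $\Delta=y^l-y^{l'}$. We claim that
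\begin{equation}\label{eq agree}
\sum_{\lambda\colon|\Delta_\lambda|\geq\eta}\min(a_\lambda,a'_\lambda)^2\to0.
\end{equation}

Fix a smooth non-zero $H\geq0$ on $\T$ supported in $[-1/8,1/8]$. For $\zeta\in[\sqrt\omega,2\sqrt\omega]$, $\xi\in[0,1]$ and $t\in\{0,1/\eta\}$, let
\[
g(x)=(e(l\omega x)+e(l'\omega x))H(\zeta x),\qquad\theta(x)=t\cos2\pi\xi x,\qquad\tau=-\theta/\zeta.
\]
Then $T_\tau g=e(l\omega x)G_l+e(l'\omega x)G_{l'}$, where $G_l=e(l\omega\theta/\zeta)H(\zeta x+\theta)$. Since $\|G_l'\|=O(\sqrt\omega)$, the part of $G_l$ with frequencies larger than $B$ has norm $o(1)$. So, up to an error $o(1)$ in $\ell^2L^2$ that is uniform in $\zeta$ and $\xi$,
\[
T_\tau g*\psi_\lambda(x)=m_\lambda(l\omega)e(l\omega x)G_l(x+y_\lambda^l)+m_\lambda(l'\omega)e(l'\omega x)G_{l'}(x+y_\lambda^{l'}).
\]
For almost all $(\zeta,\xi)$, the numbers $\omega,\zeta,\xi$ are rationally independent. By Weyl's theorem, the mean of the modulus of the right side is then
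\begin{equation}\label{eq deficit}
(a_\lambda+a'_\lambda)\int_\T H-\int_0^1J_\lambda\big(\zeta\Delta_\lambda+2t\sin(\pi\xi\Delta_\lambda)\sin2\pi x\big)\,dx,
\end{equation}
where $J_\lambda$ is the non-negative periodic function
\[
J_\lambda(z)=\iint_{\T^2}\Big(a_\lambda H(u+z)+a'_\lambda H(u)-\big|a_\lambda H(u+z)+a'_\lambda e(v)H(u)\big|\Big)\,du\,dv.
\]
It vanishes on $[1/4,3/4]$, where the two supports are disjoint. For $A,A'\geq0$ and $v\in[1/3,2/3]$, we have $|A+A'e(v)|\leq\max(A,A')$. Hence $\int_\T J_\lambda\geq c\min(a_\lambda,a'_\lambda)$.

Suppose that $|\Delta_\lambda|\geq\eta$, and choose $\zeta$ and $\xi$ independently and uniformly at random. For large $\omega$, with probability at least $1/6$ we have both $\zeta\Delta_\lambda\in[1/4,3/4]+\Z$ and $2|\sin(\pi\xi\Delta_\lambda)|\geq\eta$. In this event, the last integral in \eqref{eq deficit} vanishes for $t=0$. For $t=1/\eta$, the argument of $J_\lambda$ oscillates with amplitude at least $1$, so the integral is at least $c\int_\T J_\lambda$. On the other hand, $\|\tau\|_{C^1}\to0$. By \eqref{eq means}, the sequences \eqref{eq deficit} for the two values of $t$ differ by $o(1)$ in $\ell^2$. Taking expectations proves \eqref{eq agree}.

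Given $D$, let $y_\lambda=y_\lambda^{l'}$, where $l'$ maximizes $|m_\lambda(l'\omega)|$ over $1\leq|l'|\leq D$. Since $\eta$ was arbitrary, \eqref{eq agree} gives the conclusion for $|l|\leq D$. Finally, we let $D$ tend to infinity sufficiently slowly with $\omega$.
\end{proof}

We will use the following form of an argument of Getter \cite{getter}. If $h_r$ is the normalized indicator function of the ball of radius $r$, then \eqref{eq smooth} implies that
\begin{equation}\label{eq tight}
\|U_kf\|\leq\sup_{|y|\leq r}\|f-T_yf\|+\|U_kf*h_r\|.
\end{equation}
A non-negative function $u$ on $\T$ satisfies $\|u*h_r\|\leq C_r\int u\leq2C_r\|u*\varphi\|$. Since $\|U_kf*\varphi\|\to0$, it follows that $\|\S f\|=\|f\|$ for $f\in L^2(\T)$.

For $g,g'\in L^2(\T)$, define the \emph{affinity} $\A(g,g')=\sum_p\|U[p]g*\varphi\|\,\|U[p]g'*\varphi\|$. It is translation invariant and positively homogeneous in each argument. It satisfies $\A(g,g')\leq\|g\|\|g'\|$ and $|\A(g,g')-\A(h,g')|\leq\|g-h\|\|g'\|$. Moreover,
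\begin{align}
\A(g,g')&=\|g*\varphi\|\|g'*\varphi\|+\sum_\lambda\A(|g*\psi_\lambda|,|g'*\psi_\lambda|),\label{eq recursion}\\
\|\S g-\S g'\|^2&\geq\|g\|^2+\|g'\|^2-2\A(g,g').\label{eq distance}
\end{align}
The next proposition shows that the affinity contracts when a new scale is added, as in Kakutani's theorem on product measures \cite{kakutani}.

\begin{proposition}\label{prop affinity}
Suppose that $L_1(\infty)<\infty$ and that every $\psi_\lambda$ is integrable. Let $F,F',G,G'$ be indicator functions on $\T$, and let $q=\int F$ and $q'=\int F'$. As the integers $\omega,\omega'$ tend to infinity,
\[
\limsup\A\big(F(\omega\,\cdot)G,F'(\omega'\,\cdot)G'\big)\leq\big(qq'+\sqrt{q(1-q)q'(1-q')}\big)\,\A(G,G').
\]
\end{proposition}

\begin{proof}
Let $Y_\lambda$ be the multiplier on $\T$ that equals $m_\lambda(l\omega)$ at $l\neq0$ and vanishes at $l=0$. Put $F_\emptyset=F$ and $F_{(p,\lambda)}=|Y_\lambda F_p|$. Since $|\int u|^2+\sum\|Y_\lambda u\|^2\leq\|u\|^2$, we have $\sum_p(\int F_p)^2\leq q$. The layers $\{F_p\colon p\in\Lambda^k\}$ have non-increasing norms and satisfy \eqref{eq smooth} and \eqref{eq tight}. Hence their norms are at most $\sup_{|y|\leq r}\|F-T_yF\|+C_rk^{-1/2}$ for every $r$. In particular, they tend to zero as $k\to\infty$, uniformly in $\omega$.

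Let $y$ be as in Proposition \ref{prop common}. For $p=(\lambda_1,\dots,\lambda_k)$, put $z_p=-\sum y_{\lambda_i}$ and $g_p=F_p(\omega\,\cdot)\,T_{z_p}G$. For fixed $k$, up to errors $o(1)$ in $\ell^2L^2$ over $p\in\Lambda^k$ and $\lambda\in\Lambda$,
\begin{align*}
g_p*\varphi&=\textstyle(\int F_p)\,T_{z_p}(G*\varphi),\\
g_p*\psi_\lambda&=\textstyle(\int F_p)\,T_{z_p}(G*\psi_\lambda)+(Y_\lambda F_p)(\omega\,\cdot)\,T_{z_p-y_\lambda}G.
\end{align*}
To see this, first truncate the $F_p$ to frequencies $|l|\leq D$. By \eqref{eq smooth} and $|G|\leq1$, the resulting error is small for large $D$, uniformly in $\omega$. Next replace $G$ by a trigonometric polynomial $\tilde G$, at a cost of $O(\sqrt D\,\|G-\tilde G\|)$. For the finitely many frequencies that remain, the formulas follow from Proposition \ref{prop common} and the decay of $\hat\varphi$.

In the second formula, the first term is small outside a large finite set $\Lambda_0\subseteq\Lambda$. By the Riemann--Lebesgue lemma, the second term tends to zero on each fixed $\Lambda_0$. So if $\Lambda_0$ exhausts $\Lambda$ sufficiently slowly, we may keep only the first term for $\lambda\in\Lambda_0$ and only the second for $\lambda\notin\Lambda_0$. Define $F_p'$ and $g_p'$ in the same way, and use the same $\Lambda_0$ for both signals. Applying \eqref{eq recursion} to $(g_p,g_p')$ and to $(G,G')$, we obtain
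\[
\sum_{p\in\Lambda^k}\A(g_p,g_p')\leq\A(G,G')\sum_{p\in\Lambda^k}\int F_p\int F_p'+\sum_{p\in\Lambda^{k+1}}\A(g_p,g_p')+o(1).
\]
We sum these inequalities over $k<N$. The remaining sum over $\Lambda^N$ is small for large $N$, uniformly in $\omega$ and $\omega'$, by the first paragraph. The empty path contributes $qq'$ to $\sum_p\int F_p\int F_p'$. By the Cauchy--Schwarz inequality, the other paths contribute at most $\sqrt{(q-q^2)(q'-q'^2)}$.
\end{proof}

\begin{theorem}\label{thm never}
If $\F$ is any filter bank with $\psi_\lambda\in L^1(\R^d)$ for all $\lambda$, then $L_\infty(\infty)=\infty$. That is, its scattering transform does not satisfy \eqref{eq goal}.
\end{theorem}

\begin{proof}
Suppose that $L=L_\infty(\infty)<\infty$. By approximation, Proposition \ref{prop transfer}(b) extends to $g\in L^2(\T)$ and to $1$-periodic Lipschitz $\tau$ with $\|\tau'\|_\infty\leq1/2$. Fix a rational $\epsilon\in(0,1/6]$. Let $s_0=1$, and let $s_n=1+(-1)^n\epsilon$ for $n\geq1$.

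We construct $1$-periodic unions of intervals $E_n$ and piecewise linear homeomorphisms $\Phi_n$ of $\R$ with $\Phi_n(x+1)=\Phi_n(x)+1$ and $\Phi_n(0)=0$. All endpoints, break points and slopes will be rational. The slope of $\Phi_n$ will be $s_n$ on $E_n$, and will lie in $[1-3\epsilon,1+3\epsilon]$ everywhere. Put $E'_n=\Phi_n(E_n)$.

Start with $E_0=\R$ and $\Phi_0(x)=x$. Given step $n$, choose large integers $\omega=s_n\omega'$ such that $E_n$ is a union of cells $[k/\omega,(k+1)/\omega]$ and $E_n'$ is a union of cells $[k/\omega',(k+1)/\omega']$. Then $\Phi_n$ maps the cells of $E_n$ onto the cells of $E_n'$. On each cell of $E_n$, change the slope to $s_{n+1}$ on the first half and to $2s_n-s_{n+1}$ on the second half. This defines $\Phi_{n+1}$, and we let $E_{n+1}$ be the union of the first halves. Then
\[
\mathbf 1_{E_{n+1}}=F(\omega\,\cdot)\mathbf 1_{E_n},\qquad\mathbf 1_{E'_{n+1}}=F'(\omega'\,\cdot)\mathbf 1_{E'_n},
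\]
where $F$ and $F'$ are the indicator functions of arcs of lengths $q=1/2$ and $q'=s_{n+1}/(2s_n)$.

The squared norms of the two signals are multiplied by $q$ and $q'$. Since $|q-q'|\geq\epsilon/2$, we have $\sqrt{qq'}+\sqrt{(1-q)(1-q')}\leq1-\epsilon^2/32$. By Proposition \ref{prop affinity}, we can choose $\omega$ so large at each step that $G=\mathbf 1_{E_n}$ and $G'=\mathbf 1_{E_n'}$ satisfy
\[
\A(G,G')\leq(1-\epsilon^2/64)^n\|G\|\|G'\|.
\]
For large $n$, \eqref{eq distance} now gives $\|\S G-\S G'\|\geq\|G'\|/2$. But $G=T_\tau G'$ with $\tau(x)=x-\Phi_n(x)$, and $\|\tau\|_\infty+\|\tau'\|_\infty\leq6\epsilon$. Hence $1/2\leq6L\epsilon$, which is false for small $\epsilon$.
\end{proof}

\section{A stable scattering transform}
\label{section stable}

The last proof used that each filter vanishes at infinite frequency. We now give a bank for which this fails and \eqref{eq goal} holds. Let $P$ be the Poisson kernel, $\hat P(\xi)=e^{-2\pi|\xi|}$, and define
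\begin{equation}\label{eq bank}
\kappa=\tfrac12P*P,\qquad\psi=\delta_0-(1+i)\kappa,\qquad\hat\varphi=\hat P\,\big(1-\tfrac12\hat P^2\big)^{1/2}.
\end{equation}
The binomial series shows that $\varphi\in L^1$. Since $|\hat\varphi|^2=2\hat\kappa-2\hat\kappa^2=1-|\hat\psi|^2$, the pair $\{\varphi,\psi\}$ is a filter bank. From the explicit form of $P$,
\begin{equation}\label{eq kernel}
\tfrac12\|P*u\|^2\leq\|\varphi*u\|^2\leq\|P*u\|^2,\qquad|\nabla P|\leq CP,\qquad|x||\nabla\kappa|\leq C\kappa,\qquad\kappa*\kappa\leq\kappa.
\end{equation}

A deformation introduces an error at every layer, and these errors must not accumulate. The following proposition shows that they are absorbed by the energy that leaves the network. In it, $w$ plays the role of a perturbation of $u$, and $r$ is the new error.

\begin{proposition}\label{prop lyapunov}
Let $u,w\in L^2(\R^d)$ be real, with $u\geq0$ and $u\neq0$. Let $\mu=\kappa*u$ and $z=\kappa*w+r$, where $r$ is real and $|r|\leq\epsilon\mu$. Define
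\[
\tilde u=|u*\psi|=\sqrt{(u-\mu)^2+\mu^2},\qquad\tilde w=\frac{(u-\mu)(w-z)+\mu z}{\tilde u}.
\]
Then $H(u,w)=\|w\|^2+2\epsilon\int u|w|+64\epsilon^2\|u\|^2$ satisfies
\[
H(\tilde u,\tilde w)\leq H(u,w)-\tfrac14\|P*w\|^2.
\]
\end{proposition}

\begin{proof}
Let $A=\|P*u\|$, $B=\|P*w\|$, $X=\int\mu|w|$, and $b=(\mu w-uz)/\tilde u$. Note that $\|\mu\|\leq A/2$, $\|\kappa*w\|\leq B/2$, and $\int u\mu=A^2/2$. Lagrange's identity gives $\tilde w^2+b^2=(w-z)^2+z^2$. We integrate this and use $2\langle w,\kappa*w\rangle-2\|\kappa*w\|^2=\|\varphi*w\|^2\geq B^2/2$, to obtain
\begin{equation}\label{eq one}
\|\tilde w\|^2\leq\|w\|^2-\tfrac12B^2-\|b\|^2+2\epsilon X+\epsilon AB+\epsilon^2A^2.
\end{equation}

Next, we have
\[
\tilde u|\tilde w|\leq(u-\mu)|w|+2(\mu-u)_+|w|+(u+2\mu)|z|.
\]
Where $u<\mu$, we have $\tilde u\leq\sqrt2\mu$, and hence $\mu|w|\leq\sqrt2\mu|b|+u|z|$. Therefore
\[
\tilde u|\tilde w|\leq u|w|-\mu|w|+2\sqrt2\,\mu|b|+(3u+2\mu)|z|.
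\]
Since $u$ and $P$ are non-negative, $\int u|\kappa*w|\leq\frac12\int(P*u)|P*w|\leq AB/2$. Integration now gives
\begin{equation}\label{eq two}
\int\tilde u|\tilde w|\leq\int u|w|-X+\sqrt2A\|b\|+2AB+2\epsilon A^2.
\end{equation}
Finally, $\|\tilde u\|^2\leq\|u\|^2-A^2/2$. We add $64\epsilon^2$ times this inequality and $2\epsilon$ times \eqref{eq two} to \eqref{eq one}. The terms with $X$ cancel, and
\[
H(\tilde u,\tilde w)-H(u,w)\leq-\tfrac12B^2-\|b\|^2+5\epsilon AB+2\sqrt2\,\epsilon A\|b\|-27\epsilon^2A^2\leq-\tfrac14B^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm stable}
The scattering transform $\S$ of the bank \eqref{eq bank} is non-expansive and injective, and has the following properties for all $f\in L^2(\R^d)$.
\begin{enumerate}[(a)]\itemsep+.5em
\item
\underline{Energy conservation}: $\|\S f\|=\|f\|$.
\item
\underline{Deformation stability}: For every deformation $\tau$,
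\[
\|\S(T_\tau f)-\S f\|\leq C_d\big(\|\tau\|_\infty+\|\nabla\tau\|_\infty\big)\|f\|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Non-expansiveness is \eqref{eq nonexp}, and $\S$ is injective because $\hat\varphi$ has no zeros.
\begin{enumerate}[(a)]\itemsep+.5em
\item
For $k\geq1$, we have $U_kf\geq0$. Since $h_r\leq C_rP$, the last term in \eqref{eq tight} is at most $C_r\|P*U_kf\|$, which tends to zero by \eqref{eq energy} and \eqref{eq kernel}. Letting $r\to0$ shows that $\|U_kf\|\to0$.

\item
Let $\Phi_t(x)=x-t\tau(x)$ and $J_t=\det\nabla\Phi_t$ for $t\in[0,1]$. Let $\mathcal K_t$ be the integral operator with kernel
\[
k_t(x,y)=\kappa(\Phi_t(x)-\Phi_t(y))J_t(y),
\]
so that $(\kappa*u)\circ\Phi_t=\mathcal K_t(u\circ\Phi_t)$. This kernel is comparable to $\kappa(x-y)$. By \eqref{eq kernel},
\begin{equation}\label{eq derivative}
|\partial_tk_t|\leq\epsilon k_t,\qquad\text{where } \epsilon=C_d\|\nabla\tau\|_\infty.
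\end{equation}

Suppose first that $f\geq0$ and $f\neq0$. Let $f_t=(T_\tau f)\circ\Phi_t^{-1}$, so that $f_0=T_\tau f$, $f_1=f$ and $\|f_t\|\leq C\|f\|$. Put $u_k=U_kf_t$ and $v_k=u_k\circ\Phi_t$. Then $v_0$ does not depend on $t$, and
\[
v_{k+1}=\sqrt{(v_k-\mathcal K_tv_k)^2+(\mathcal K_tv_k)^2},\qquad\mathcal K_tv_k>0.
\]
By induction and dominated convergence, $v_k(x)$ is $C^1$ in $t$, and $v_k+|\partial_tv_k|\leq C_k(v_0+\kappa*v_0)$. Let $w_k=(\partial_tv_k)\circ\Phi_t^{-1}$. Differentiating the recursion and using \eqref{eq derivative}, we see that $(u_{k+1},w_{k+1})$ is obtained from $(u_k,w_k)$ as in Proposition \ref{prop lyapunov}. Since $w_0=0$,
\[
\sum_{k\geq0}\|P*w_k\|^2\leq4H(f_t,0)=256\epsilon^2\|f_t\|^2.
\]
Now $P*u_k(x)=\int P(x-\Phi_t(y))J_t(y)v_k(y)\,dy$. Since $|\nabla P|\leq CP$, this gives
\begin{equation}\label{eq output}
|\partial_t(P*u_k)|\leq|P*w_k|+C\|\tau\|_{C^1}\,P*|u_k|.
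\end{equation}
By \eqref{eq energy} and \eqref{eq kernel}, $\sum_k\|P*u_k\|^2\leq2\|f_t\|^2$. Hence $\|\{\partial_t(P*u_k)\}_k\|\leq C\|\tau\|_{C^1}\|f\|$. Integrating over $t$ and using \eqref{eq kernel} proves (b) for $f\geq0$.

For complex $f$, inequality \eqref{eq output} still holds for $k=0$, with $w_0=0$. It gives $\|\varphi*(T_\tau f-f)\|\leq C\|\tau\|_{C^1}\|f\|$. The remaining coefficients of $\S f$ form $\S(U_1f)$. By \eqref{eq derivative},
\[
\|U_1T_\tau f-T_\tau U_1f\|\leq\sqrt2\,\|(\mathcal K_0-\mathcal K_1)T_\tau f\|\leq C\epsilon\|f\|.
\]
The result follows from \eqref{eq nonexp} and the previous case, applied to $U_1f\geq0$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
We note two extensions.
\begin{enumerate}[(a)]\itemsep+.5em
\item
If the filters are dilated to the averaging scale $2^J$, a change of variables turns (b) into the bound $C_d(2^{-J}\|\tau\|_\infty+\|\nabla\tau\|_\infty)\|f\|$, uniformly in $J$. This is the form proposed in \cite{nicola}.
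\item
The filter $\psi$ does not separate high frequencies, but it can be placed after filters that do. Use $\F_Q$ in the first $n$ layers and \eqref{eq bank} in all later ones. By the proof of Theorem \ref{thm upper}(b), and Theorem \ref{thm stable} applied to each component of $U_nf$, this network preserves energy and satisfies \eqref{eq goal} with constant $C_d(1+nQ)$.
\end{enumerate}
\end{remark}

\section{Discussion}
\label{section discussion}

We compare our results with the closest earlier work, property by property.

\begin{enumerate}[(a)]\itemsep+.5em
\item
\underline{Generality}. Getter and Trapasso \cite{gettertrapasso} proved that the first layer is unstable for planar wave-packet banks whose channels are thinner than those of wavelets, and they found the Sobolev regularity that restores stability. They start from a prescribed frequency geometry. In Proposition \ref{prop rigid}, the supports and phases of the filters are arbitrary, and their structure is deduced from stability. To our knowledge, Theorem \ref{thm lower} is the first lower bound on depth that is derived from deformation stability.

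\item
\underline{Energy decay}. By \cite[Proposition 3.3]{czajali}, a uniform covering frame is $(1,\infty,\gamma)$-retaining for some $\gamma>0$. Theorem \ref{thm lower}(c) shows that the factor $R$ in \cite[Theorem 3.6(d)]{czajali} cannot be replaced by $o(R)$, for these frames or for any other bank with uniform decay, however smooth the deformations are. F\"uhr and Getter \cite{fuhrgetter} showed that uniform decay fails for wavelet-like banks, using their dilation structure. Our theorem shows that it fails for every bank with a stable first layer. Getter \cite{getter} proved that every Parseval bank of integrable filters with $\hat\varphi(0)\neq0$ conserves energy.

\item
\underline{Wavelet estimates}. Theorem \ref{thm upper} serves to show that our lower bounds are sharp, and its methods are known. The layer by layer commutator argument is Mallat's \cite{mallat}, and the reduction to transport fields also appears in \cite{gettertrapasso}. Energy decay through demodulation goes back to \cite{mallat,waldspurger}. Wiatowski, Grohs and B\"olcskei \cite{wgb} chose one-dimensional wavelets to meet a prescribed depth. What we need in addition is the linear dependence on $Q$ in Proposition \ref{prop commutator}.

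\item
\underline{Infinite depth}. The estimates in \cite{mallat,nicola} contain the factor $\sum_k\|U_kf\|$, and those in \cite{czajali,wb} restrict the class of signals. Theorem \ref{thm never} shows that no choice of integrable filters leads to \eqref{eq goal}. Theorem \ref{thm stable} shows that the architecture itself is not the obstruction. Its filter $\psi$ departs from the usual setting in two ways: it contains a point mass, and it does not have mean zero.

\item
\underline{Open problems}. Our lower bounds concern networks that use the same bank in every layer, as in \cite{mallat,czajali}. We do not prove them for the layer-dependent networks of \cite{wb}. The bounds $c(K,\gamma)R^{1/K}$ and $CKR^{1/K}$ leave a gap when $K$ grows with $R$. In particular, we do not know the least depth needed to retain energy at bandwidth $R$ when the whole network has a bounded deformation constant; we only show that it is at least of order $\log R$. Finally, Theorem \ref{thm lower}(a),(b) and Theorem \ref{thm never} use the $C^1$ norm of $\tau$. For stronger norms, our only lower bound is Theorem \ref{thm lower}(c).
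\end{enumerate}

\end{document}
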